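# Lax pairs of minimal size for edge-constrained Boussinesq systems of partial difference equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consistency around the cube produces 3 by 3 Lax matrices for the edge-constrained Boussinesq systems, and that size has been regarded as minimal. It is shown that each system also has 2 by 2 Lax pairs which no gauge transformation makes triangular or constant. Depending on the system, there are exactly two, three or four of them. Size three is proved to be minimal for pairs with a non-removable spectral parameter.

These results follow from a classification of the strongly irreducible rational Lax pairs, of any size and on any stencil, for a class of systems of arbitrary order $N$. The class contains the generalized Hietarinta A-2, B-2, C-3 and C-4 systems. Every such pair is a tensor product built from one explicit family, whose size drops at finitely many spectral values.

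## 1 Introduction

Nijhoff [11] and Bobenko and Suris [1] showed how to obtain a Lax pair for a partial difference equation (PΔE) from its consistency around the cube. Bridgman *et al.* [3] turned this into an algorithm for systems. The Boussinesq systems of Hietarinta [6], generalized by Zhang *et al.* [16], contain equations that involve a single edge of the lattice.

Bridgman and Hereman [2] used the edge equations to lower the size of the Lax matrices from four to three, and related their matrices by gauge transformations. They call the size three minimal, but give no lower bound. They also leave open whether two Lax pairs of equal size and arbitrary origin are gauge equivalent. This paper addresses both points.

As in [2], subscripts $1$ and $2$ denote forward shifts in the lattice variables $n$ and $m$. The subscript $\bar 1$ denotes the backward shift in $n$. Our leading example is the lattice Boussinesq system,

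$$
z_1-xx_1+y=0,\quad z_2-xx_2+y=0,\quad Q:=(x_2-x_1)(z-xx_{12}+y_{12})=p-q. \tag{1.1}
$$

We will see that it has the Lax pair

$$
\mathcal L=\begin{bmatrix}-x_1&1\\-z_{\bar1}-y_1&x_{\bar1}\end{bmatrix},\qquad
\mathcal M=\begin{bmatrix}-x_2&1\\-z_{\bar1}-y_2&x_{\bar1}\end{bmatrix}. \tag{1.2}
$$

This pair is not fake. Up to gauge and scalar factors, it and its mirror image in the diagonal are the only strongly irreducible pairs of size two.

Habibullin and Poptsova [5] and Mikhailov [9] formally block-diagonalize Lax matrices in order to compute conservation laws. The pair (1.2) is the leading term of such a block. The new results are the irreducibility of these pairs and the completeness of the resulting list. For evolution PDEs, zero-curvature representations of arbitrary order were studied by Igonin and Manno [8]. For differential-difference equations, Igonin [7] gave gauge invariants and necessary conditions for equivalence.

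The proof adapts three known ideas. The first is the dressing action of loop algebras [13]. The second is the use of holonomies along stable directions in the rigidity theory of cocycles [4, 15]. The third is the description of representations of current algebras by evaluation maps [10]. The versions needed here are proved below.

Section 2 fixes the notion of equivalence. Section 3 derives the Lax pairs and states the classification, which is proved in Section 4. Section 5 applies it to the Hietarinta systems. Section 6 summarizes the results, and Section 7 concludes.

## 2 Gauge equivalence of Lax pairs for PΔEs

Let $K$ be the field of complex rational functions of finitely many values of a generic solution. It is constructed in Section 3.2. The shifts $S_1,S_2$ are automorphisms of $K$, and $S^\nu=S_1^nS_2^m$ for $\nu=(n,m)$.

A *Lax pair of size $d$* is a pair $V=(\mathcal L,\mathcal M)$ in $GL_d(K)$ with

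$$
\mathcal L_2\mathcal M=\mathcal M_1\mathcal L. \tag{2.1}
$$

No bound is placed on the stencil. Iterating $\psi_1=\mathcal L\psi$ and $\psi_2=\mathcal M\psi$ gives $S^\nu\psi=\Psi_\nu\psi$ with $\Psi_\nu\in GL_d(K)$.

We identify $V$ with the space $K^d$ carrying the commuting operators $T^\nu=\Psi_\nu^{-1}S^\nu$. A gauge transformation,

$$
(\mathcal L,\mathcal M)\mapsto(\mathcal G_1\mathcal L\mathcal G^{-1},\ \mathcal G_2\mathcal M\mathcal G^{-1}),\qquad \mathcal G\in GL_d(K),
$$

is a change of basis. Invariant subspaces, quotients, duals and tensor products of Lax pairs are again Lax pairs. So is $\rho(V)=(\rho(\mathcal L),\rho(\mathcal M))$ for any rational representation $\rho$ of $GL_d$.

A pair $(t,s)$ of size one changes $V$ into $(t\mathcal L,s\mathcal M)$. Two pairs are called *equivalent* if they are gauge equivalent after multiplication by such a scalar pair.

Let $\bar K$ be an algebraic closure of $K$. Let $\Gamma$ be the group of automorphisms $\tau$ of $\bar K$ that extend some shift $S^\nu$. It acts on $\bar K^d$ by $v\mapsto\Psi_\nu^{-1}\tau(v)$.

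We call $V$ *strongly irreducible* if no proper nonzero subspace of $\bar K^d$ has a finite $\Gamma$-orbit. Such a pair cannot be made block triangular by an algebraic gauge matrix, even on a sublattice of finite index. For $d>1$ it is not equivalent to a constant pair.

## 3 Derivation of Lax pairs for Boussinesq systems

### 3.1 The lattice Boussinesq system

The algorithm of [2] gives, for (1.1),

$$
L=\begin{bmatrix}-x_1&1&0\\-y_1&0&1\\ zx_1-xy_1+p-k&-z&x\end{bmatrix}.
$$

The partner $M$ follows by replacing $1$ with $2$ and $p$ with $q$.

At $k=p$, the last row of $L$ is $-z$ times the first plus $x$ times the second. The image of $L_{\bar1}$ is therefore the plane $\psi^3=-z_{\bar1}\psi^1+x_{\bar1}\psi^2$. Substituting this into the first two rows of $L$ and $M$ yields (1.2).

To check (1.2) directly, note that the edge equations imply $z_2-z_1=x(x_2-x_1)$ and $y_2-y_1=x_{12}(x_2-x_1)$. Using only the edge equations, one finds

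$$
\mathcal L_2\mathcal M-\mathcal M_1\mathcal L=\begin{bmatrix}0&0\\Q-Q_{\bar1}&0\end{bmatrix}.
$$

Thus (2.1) returns the face equation, with $p-q$ as a constant of summation. The lower left entry of $\mathcal M$ also equals $-x_{\bar1}x_2-(p-q)/(x_{\bar12}-x)$ in $K$. With that expression, the $(1,1)$ entry of (2.1) gives $Q_{\bar1}=p-q$ itself.

### 3.2 Marked systems

We now define a class that contains all systems of [2]. Fix

- an integer $N\ge3$ and a monic polynomial $P$ of degree $N$;
- a $j\times j$ matrix $A$, where $0\le j<N$, and put $r=N-j$;
- numbers $p\ne q$ that are not eigenvalues of $A$.

**Markings.** Set $k=P(\kappa)$. Let $\mathcal O_s$ consist of the columns of $N$ Laurent series in $1/\kappa$ whose $i$th entry is $O(\kappa^{i-1-s})$. A matrix rational in $k$ maps $\mathcal O_0$ into $\mathcal O_1$ exactly when its value at $k=\infty$ is finite and strictly lower triangular.

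A *marking* is a pair $w=(\sigma,\gamma)$. Here $\sigma$ is an $N\times j$ matrix, and $\gamma\in\mathcal O_0/\mathcal O_r$ is congruent to $[1,\kappa,\dots,\kappa^{N-1}]^{\rm T}$ modulo $\mathcal O_1$. For $\xi=\sum\xi_if_i(k)$, with $\xi_i$ independent of $k$, write

$$
\xi\cdot\sigma=\sum\xi_i\,\sigma f_i(A),\qquad \xi\cdot w=(\xi\cdot\sigma,\ \xi\gamma).
$$

The group $U$ of constant lower unitriangular matrices acts on the space $\mathcal W$ of markings. Choose a *slice* $\mathcal X\subset\mathcal W$, meaning that $U\times\mathcal X\to\mathcal W$ is birational.

Row reduction provides a slice. In row $i$, remove the coefficients of $\kappa^{i-2},\dots,\kappa^{\max(i-r,0)}$ from $\gamma$. If $i>r$, also remove the first $i-r$ entries of that row of $\sigma$.

The field variable is a point $\mathbf x\in\mathcal X$. It has $N(N-1)/2$ components.

**Edges.** Let $\Lambda(k)$ have ones on the superdiagonal, $k$ in the lower left corner, and zeros elsewhere. Call $L$ *elementary at $p$* if $L-\Lambda(k)$ is constant and lower triangular and $\det L(p)=0$. Such a matrix acts bijectively on $\mathcal W$ by

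$$
L*w=(L\cdot\sigma,\ \kappa^{-1}L\gamma).
$$

The *marked system* is

$$
L*\mathbf x=\mathbf x_1,\qquad M*\mathbf x=\mathbf x_2,\qquad L_2M=M_1L, \tag{3.1}
$$

with $L$ elementary at $p$ and $M$ elementary at $q$. For general $N$ it is of Gel'fand–Dikii type [12].

Let $e_1,\dots,e_N$ be the standard basis. Moving $\ker L(p)$ to the line of $e_1$ by some $R\in U$ shows that $L=R'\Lambda(k-p)R$ with $R'\in U$. Hence the elementary matrices with a given kernel at $p$ form one free left $U$-orbit. Those with a given image form one free right $U$-orbit.

A generic orbit of $(w,L)\mapsto(R\cdot w,R'LR^{-1})$ contains exactly one pair with both $w$ and $L*w$ in $\mathcal X$. These pairs are the generic edges. Consequently,

$$
(\mathbf x,\ker L(p))\quad\text{and}\quad(\mathbf x_1,\operatorname{im}L(p))\quad\text{each parametrize the edges birationally.} \tag{3.2}
$$

The same holds for $M$ at $q$.

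**The generic solution.** For $c=p,q$, let $\Phi^c$ be a generic element of $SL_N(\mathbb C[[k-c]])$, and put $\Delta_c=\operatorname{diag}(k-c,1,\dots,1)$. Let $\hat K$ be the field generated by the independent generic objects $\mathbf x,\Phi^p,\Phi^q$.

Determine edges at $\mathbf x$ by $L(p)\Phi^p(p)e_1=0$ and $M(q)\Phi^q(q)e_1=0$. Define

$$
\begin{aligned}
S_1&:(\mathbf x,\Phi^p,\Phi^q)\mapsto(\mathbf x_1,\ L\Phi^p\Delta_p^{-1},\ L\Phi^q),\\
S_2&:(\mathbf x,\Phi^p,\Phi^q)\mapsto(\mathbf x_2,\ M\Phi^p,\ M\Phi^q\Delta_q^{-1}).
\end{aligned} \tag{3.3}
$$

Each new matrix is multiplied by a fixed scalar series with complex coefficients to restore determinant one. Let $K\subset\hat K$ be generated by all shifts of $\mathbf x,L,M$.

**Lemma 1.** *The maps $S_1,S_2$ are commuting automorphisms of $\hat K$, and (3.1) holds. The field $K$ is generated by $\mathbf x$ and the coefficients of the projectors*

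$$
\Pi^c=\Phi^ce_1e_1^{\rm T}(\Phi^c)^{-1},\qquad c=p,q.
$$

*The point $\mathbf x$ and the $N-1$ free components of each edge on the two axes are algebraically independent.*

*Proof.* The last $N-1$ columns of $\Phi^p_1(p)$ span $\operatorname{im}L(p)$. By (3.2), $S_1$ can therefore be inverted. The same applies to $S_2$.

The products $M_1L$ and $L_2M$ have the same determinant. Both annihilate $\Phi^c(c)e_1$ at the simple zeros $c=p,q$. Hence $H=M_1L(L_2M)^{-1}$ is polynomial in $k$. Since $H-1$ maps $\mathcal O_0$ into $\mathcal O_1$, we have $H\in U$.

The matrix $H$ carries one candidate for $\mathbf x_{12}$ to the other, and both are generic points of the slice. So $H=1$, which proves (3.1) and $S_1S_2=S_2S_1$.

We have $\Pi^c_1=L\Pi^cL^{-1}$ and $\Pi^c_2=M\Pi^cM^{-1}$. Together with (3.2), this shows that $\mathbf x,\Pi^p,\Pi^q$ generate a field containing $K$.

Conversely, work modulo $(k-p)^n$. The product of the first $n$ forward matrices $L$ has kernel $\operatorname{im}\Pi^p$. The product of the first $n$ backward ones has image $\ker\Pi^p$. Each of these depends on $n(N-1)$ independent coefficients. The same holds at $q$. This proves the reverse inclusion and the independence. ∎

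Thus $K$ describes the solution with generic initial data on the axes.

### 3.3 The basic Lax pairs

For each $\lambda\in\mathbb C$ we define a Lax pair $V_\lambda$ of size $N_\lambda$.

**Case 1: $\lambda\ne p,q$.** If $Av=\lambda v$, then $L(\lambda)\sigma v=\sigma_1v$ and $M(\lambda)\sigma v=\sigma_2v$. Let $V_\lambda$ be the pair induced by $L(\lambda),M(\lambda)$ on $K^N/\sigma\ker(A-\lambda)$. Its size is

$$
N_\lambda=N-\dim\ker(A-\lambda).
$$

**Case 2: $\lambda=p$ or $q$.** By (3.3), $L(\lambda)$ and $M(\lambda)$ map the hyperplane $\ker\Pi^\lambda(\lambda)$ isomorphically onto its shifts. Let $V_\lambda$ be the induced pair, so $N_\lambda=N-1$. For $\lambda=p$ the hyperplane is $\operatorname{im}L_{\bar1}(p)$, as in Section 3.1.

**Theorem.** *The strongly irreducible Lax pairs of a marked system are, up to equivalence, exactly the pairs*

$$
\bigotimes_{\lambda\in\mathbb C}\rho_\lambda(V_\lambda). \tag{3.4}
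$$

*Here $\rho_\lambda$ is an irreducible representation of $SL_{N_\lambda}$, extended to $GL_{N_\lambda}$ in any way, and all but finitely many $\rho_\lambda$ are trivial. The equivalence class of the pair determines every $\rho_\lambda$.*

## 4 Classification up to gauge equivalence

### 4.1 Two current algebras acting on the solutions

Put $\mathfrak g^c=\mathfrak{sl}_N(\mathbb C((k-c)))$ and $\mathfrak g=\mathfrak g^p\oplus\mathfrak g^q$. For $X=(X^p,X^q)$ and $\nu=(n,m)$, let

$$
X^\nu=(\Delta_p^nX^p\Delta_p^{-n},\ \Delta_q^mX^q\Delta_q^{-m}).
$$

A statement holds for *deep* $X$ if it holds whenever all entries of $X$ vanish to a sufficiently high order.

Let $\mathcal R$ be the ring of rational functions of $k$ whose only poles on the Riemann sphere are $p$ and $q$. Let $\mathfrak n$ consist of the traceless matrices over $\mathcal R$ that are strictly lower triangular at infinity. Coefficients are taken in $K$, $\bar K$ or $\hat K$ as needed.

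For $X\in\mathfrak g$ there are a unique derivation $\delta_X$ of $\hat K$ and a unique $\xi_X\in\mathfrak n$ such that

$$
\delta_X\Phi^c=\Phi^cX^c+\xi_X\Phi^c\quad(c=p,q),\qquad \delta_X\mathbf x=\xi_X\cdot\mathbf x. \tag{4.1}
$$

Indeed, regularity of $\delta_X\Phi^c$ fixes the principal parts of $\xi_X$. What remains is a constant strictly lower triangular matrix, and tangency to the slice fixes it.

If $X$ has no poles, then $\xi_X=0$. Hence each element of $\hat K$ is annihilated by $\delta_X$ for deep $X$. The definition extends linearly to $X$ with coefficients in $\hat K$.

**Lemma 2.** (a) *On $\mathfrak g$, the map $X\mapsto\delta_X$ is a Lie algebra homomorphism, injective on each summand, and $\delta_XS^\nu=S^\nu\delta_{X^\nu}$.*

(b) *With coefficients in $\hat K$, every derivation of $\hat K$ is some $\delta_X$. Moreover, $\delta_X=0$ exactly when $X$ equals*

$$
X(\xi):=\big((\Phi^p)^{-1}\xi\Phi^p,\ (\Phi^q)^{-1}\xi\Phi^q\big)
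$$

*for some $\xi\in\mathfrak n$ with $\xi\cdot\mathbf x=0$.*

*Proof.* (a) The commutator $[\delta_X,\delta_Y]$ satisfies (4.1) for $[X,Y]$, with the matrix

$$
\xi_{[X,Y]}=\delta_X\xi_Y-\delta_Y\xi_X+[\xi_Y,\xi_X]. \tag{4.2}
$$

Differentiating (3.3) shows that the shifted variables satisfy (4.1) for $X^{(1,0)}$, with the matrix

$$
(\delta_XL)L^{-1}+L\xi_XL^{-1}\in\mathfrak n. \tag{4.3}
$$

The same computation applies to $S_2$. Uniqueness gives both identities. If one component of $X$ is zero and $\delta_X=0$, then $\xi_X=0$ and so $X=0$.

(b) The description of the kernel is immediate from (4.1). For surjectivity it suffices to realize every tangent vector to $\mathcal W$ as $\xi\cdot\mathbf x$, since (4.1) then determines $X$.

Constant traceless matrices realize every variation of $\sigma$, because $\sigma$ has rank $j<N$. For diagonal $D$ and $1\le s<r$, the traceless matrix $D\Lambda(k)^{-s}$ changes $\gamma$ by $\kappa^{-s}D\gamma$ modulo $\mathcal O_{s+1}$. These matrices realize every variation of $\gamma$. The Chinese remainder theorem in $\mathcal R$ combines the two choices. ∎

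Define

$$
\mathfrak a=\{\xi\in\mathfrak n:\ \xi\cdot\mathbf x=0\}.
$$

It is cut out by conditions on finite jets at infinity and at the eigenvalues of $A$. So it contains $\mathfrak{sl}_N\otimes I$ for a nonzero ideal $I\subset\mathcal R$.

Let $\mathfrak u^c_+$ and $\mathfrak u^c_-$ be the off-diagonal parts of the first row and the first column of $\mathfrak g^c$. They generate $\mathfrak g^c$. For $X\in\mathfrak u^p_\pm$, the element $X^{(n,m)}$ becomes deep as $n\to\pm\infty$, for all $m$ at once. The analogous statement holds for $\mathfrak u^q_\pm$.

Let $\mathfrak z\subset\mathfrak g$ consist of the elements without poles that commute with $(\Delta_p,\Delta_q)$. The projector $\Pi^c$ determines $\Phi^c$ up to a block diagonal right factor. By Lemma 1, the elements of $\hat K$ annihilated by all $\delta_Z$, $Z\in\mathfrak z$, are therefore exactly those of $K$.

**Lemma 3.** *Let $c\in\{p,q\}$. A 1-form of $\hat K$ that vanishes on all $\delta_X$, $X\in\mathfrak u^c_+$, is zero. Consequently:*

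(a) *a function annihilated by all $\delta_X$ with $X\in\mathfrak u_+^c$, or invariant under the shifts, is constant;*

(b) *a finitely generated subfield $F\subset\hat K$ is algebraically independent of $S_1^nF$ for large $n$.*

*Proof.* Take $c=p$; the other case is identical. A 1-form $\alpha$ vanishes on deep $X$. Hence there are traceless Laurent series $\eta^p,\eta^q$ with

$$
\alpha(\delta_X)=\sum_{c=p,q}\operatorname{res}_c\operatorname{tr}\big(\eta^c\Phi^cX^c(\Phi^c)^{-1}\big)\,\mathrm dk .
$$

This expression vanishes on $X(\xi)$ for all $\xi\in\mathfrak{sl}_N\otimes I$.

We use Serre duality on the projective line [14, Ch. II] in the following form. If two Laurent series at $p$ and $q$ have total residue zero against $f\,\mathrm dk$ for every $f$ in a nonzero ideal of $\mathcal R$, then they are expansions of one rational function. Thus $\eta^p,\eta^q$ come from one rational matrix $\eta$ over $\hat K$.

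The hypothesis says that $C=(\Phi^p)^{-1}\eta\Phi^p$ preserves the line of $e_1$. For deep $X$, the derivation $\delta_X$ annihilates the finitely many coefficients of $\eta$. Hence $\delta_XC=[C,X]$.

All iterated brackets of $C$ with deep elements therefore preserve the same line. Over $\hat K((k-p))$ they span an ideal of $\mathfrak{sl}_N$, which must be zero. So $\eta=0$, and $\alpha=0$ by Lemma 2(b).

For (a), apply this to $\mathrm df$. A shift-invariant $f$ satisfies $\delta_Xf=S_1^n\delta_{X^{(n,0)}}f=0$ for $X\in\mathfrak u^p_+$ and large $n$.

For (b), finitely many $\delta_X$ with $X\in\mathfrak u_+^p$ span the derivations from $F$ to $\hat K$. For large $n$ they all annihilate $S_1^nF$. The differentials of the two fields are therefore independent. ∎

### 4.2 A gauge invariant of a Lax pair

Let $V$ be any Lax pair, and let $X$ lie in one of the four algebras $\mathfrak u^c_\pm$. Then $\delta_X$ annihilates $S^\nu\mathcal L$ and $S^\nu\mathcal M$ for all $\nu$ in a half-plane. For those $\nu$, the operator

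$$
\nabla_X=\Psi_\nu^{-1}\circ\delta_X\circ\Psi_\nu=T^\nu\delta_{X^\nu}T^{-\nu} \tag{4.4}
$$

on $\hat K^d$ does not depend on $\nu$. It is compatible with gauge transformations and tensor products. It also satisfies

$$
\nabla_XT^\mu=T^\mu\nabla_{X^\mu},\qquad [\delta_Z,\nabla_X]=\nabla_{[Z,X]}\quad(Z\in\mathfrak z). \tag{4.5}
$$

A *lift* is a linear map $B:\mathfrak g\to\mathfrak{sl}_d(\hat K)$ with two properties:

1. $X\mapsto D_X:=\delta_X+B(X)$ is a Lie algebra homomorphism;
2. $D_X-\nabla_X$ is a scalar matrix for every $X\in\mathfrak u^c_\pm$.

A lift is unique if it exists, since the $\mathfrak u^c_\pm$ generate $\mathfrak g$. For the same reason, (4.5) holds for all $D_X$, the first identity modulo scalars.

Also, $B$ vanishes on deep elements. In $\mathfrak u^c_\pm$ this follows by taking $\nu=0$ in (4.4). Other deep elements are sums of these and their brackets. We may therefore extend $B$ linearly to coefficients in $\hat K$.

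**Lemma 4.** *Every strongly irreducible pair has a lift.*

*Proof.* Let $\tilde{\mathfrak g}^c$ be the complex Lie algebra generated by the operators $\nabla_X$, $X\in\mathfrak u^c_\pm$. It maps onto $\mathfrak g^c$, and the kernel $\mathfrak c^c$ consists of matrices.

A vertical and a horizontal half-plane always meet. Using a common $\nu$ in (4.4), we see that $\tilde{\mathfrak g}^p$ and $\tilde{\mathfrak g}^q$ commute.

Let $E$ be the complex space of matrices over $\hat K$ that commute with $\tilde{\mathfrak g}^q$. Take a shortest relation $\sum f_iH_i=0$ among elements of $E$, with $f_1=1$. Commuting it with $\nabla_Y$, $Y\in\mathfrak u^q_+$, gives $\delta_Yf_i=0$. By Lemma 3, all $f_i$ are constant. Hence $\dim_{\mathbb C}E\le d^2$.

It follows that $\delta_X$ annihilates the entries of all elements of $E$ for deep $X$. Conjugation by $T^\nu$ preserves $E$. So (4.4), with $X^\nu$ deep, shows that every $\nabla_X$ commutes with $E$. This is the Mautner argument of homogeneous dynamics.

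Since $\mathfrak c^p\subset E$, the algebra $\mathfrak c^p$ is abelian. By (4.5), its $\hat K$-span is stable under the shifts and under all $\delta_Z$. The latter annihilate a reduced echelon basis of the span, so the span is defined over $K$.

The group $\Gamma$ thus permutes the finitely many common eigenspaces of this span in $\bar K^d$. Strong irreducibility forces $\mathfrak c^p$ to be scalar. The same holds for $\mathfrak c^q$. Taking traceless parts of the matrices in $\tilde{\mathfrak g}^p$ and $\tilde{\mathfrak g}^q$ gives the lift. ∎

Let $\mathfrak h^c$ consist of the traceless matrices over $K[[k-c]]$ that commute with $\Pi^c$. Taking $\mathfrak a$ over $K$, form the Lie algebra

$$
\mathfrak h=\mathfrak a\oplus\mathfrak h^p\oplus\mathfrak h^q.
$$

The shifts act on it by $\xi\mapsto L^{-1}\xi_1L$ and $\xi\mapsto M^{-1}\xi_2M$. For a pair with a lift, define

$$
\chi(\xi)=B(X(\xi))\quad(\xi\in\mathfrak a),\qquad
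\chi(\zeta)=-B\big((\Phi^c)^{-1}\zeta\Phi^c\big)\quad(\zeta\in\mathfrak h^c).
$$

**Lemma 5.** *The map $\chi$ is a $K$-linear Lie algebra homomorphism $\mathfrak h\to\mathfrak{sl}_d(K)$ that commutes with the shifts. Up to conjugation, it depends only on the equivalence class of the pair.*

*Proof.* If $X,Y$ have coefficients in $\hat K$ and $\delta_X=\delta_Y=0$, no derivatives of the coefficients occur in $[D_X,D_Y]$. Hence $[B(X),B(Y)]=B([X,Y])$. This treats $\mathfrak a$.

For $Z\in\mathfrak z$ and $X\in\mathfrak g$, we have

$$
[\delta_Z,D_X]=D_{[Z,X]}=[D_Z,D_X].
$$

So $B(Z)$ commutes with every $D_X$, and hence with $\chi(\mathfrak a)$. For $Z,Z'\in\mathfrak z$ we also obtain

$$
B([Z,Z'])=\delta_ZB(Z')=-[B(Z),B(Z')].
$$

Thus $-B$ is a homomorphism on $\mathfrak z$, and $\chi$ is a homomorphism on $\mathfrak h$.

The argument $X$ of $B$ in the definition of $\chi$ satisfies $\delta_ZX=[X,Z]$. Therefore

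$$
\delta_Z\big(B(X)\big)=B([X,Z])+B([Z,X])=0,
$$

and $\chi$ takes values over $K$.

Compatibility with the shifts follows from (3.3), (4.5) and $\delta_Z\mathcal L=\delta_Z\mathcal M=0$. A gauge matrix conjugates $\nabla_X$ and is annihilated by $\delta_Z$, so it conjugates $\chi$. A scalar pair changes $\nabla_X$ only by a scalar. ∎

**Example 1.** We compute $\chi$ for the basic pairs. Suppose that a homomorphism $X\mapsto\delta_X+B'(X)$ satisfies the first identity in (4.5) and that $B'$ vanishes on deep elements. By (4.4), the traceless part of $B'$ is then the lift.

For $\lambda\ne p,q$, equations (4.2) and (4.3) show that $\delta_X-\xi_X(\lambda)$ has these properties. It preserves $\sigma\ker(A-\lambda)$ by (4.1), so it descends to $V_\lambda$. Hence $\chi(\xi)=\xi(\lambda)$ on $V_\lambda$ for $\xi\in\mathfrak a$, and $\chi$ vanishes on $\mathfrak h^p\oplus\mathfrak h^q$.

For $c=p,q$, the vectors $\Phi^c(c)e_2,\dots,\Phi^c(c)e_N$ form a basis of $V_c$ over $\hat K$. The operators $T^\nu$ multiply this basis by constants. Letting $\delta_X$ act on the coordinates in this basis gives the required homomorphism. Hence $\chi(\zeta)$ is the traceless part of $\zeta(c)$ on $V_c$ for $\zeta\in\mathfrak h^c$, and $\chi$ vanishes on the other two summands.

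We denote these maps by $\operatorname{ev}_\lambda:\mathfrak h\to\mathfrak{sl}(V_\lambda)$. By compatibility with tensor products, (3.4) has a lift, and its invariant is $\bigotimes\rho_\lambda\circ\operatorname{ev}_\lambda$.

**Lemma 6.** *A strongly irreducible pair with $\chi=0$ has size one.*

*Proof.* By Lemma 2(b), $B(X)$ depends only on $\delta_X$. It vanishes for deep $X$. Thus $B(X)=\omega(\delta_X)$, where $\omega$ is a matrix of 1-forms of a finitely generated field $F\subset\hat K$. Moreover, $\omega(\delta_Z)=0$ for $Z\in\mathfrak z$.

For $G=\Psi_\nu/(\det\Psi_\nu)^{1/d}$, the first identity in (4.5) becomes

$$
\mathrm dG=G\omega-(S^\nu\omega)G. \tag{4.6}
$$

By Lemma 3(b), choose $\nu$ so that $F$ and $S^\nu F$ are independent. Extend transcendence bases of these fields to one of a finitely generated field containing the entries of $G$. Give generic complex values to all members of that basis outside $F$.

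This removes the last term of (4.6). We obtain an invertible matrix $G_0$, algebraic over $F$, with $\mathrm dG_0=G_0\omega$. All $\delta_Z$ annihilate $G_0$, so its entries lie in $\bar K$.

For every $\nu$ and every $\tau\in\Gamma$ extending $S^\nu$, equation (4.6) shows that $\tau(G_0)\Psi_\nu G_0^{-1}$ is a scalar multiple of a constant matrix. In the gauge $G_0$, therefore, $\Gamma$ acts on constant lines through a subgroup of $PGL_d(\mathbb C)$.

Commutators in $\Gamma$ fix $K$, and $G_0$ has finitely many conjugates over $K$. So this subgroup has finite commutator subgroup. The identity component of its Zariski closure is then abelian and fixes a line, by the Lie–Kolchin theorem. That line has a finite orbit. Hence $d=1$. ∎

### 4.3 Proof of the theorem

For nonconstant $\lambda\in\bar K$, let $\operatorname{ev}_\lambda$ denote evaluation of $\mathfrak a$ at $k=\lambda$, with values in $\mathfrak{sl}_N(\bar K)$.

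**Lemma 7.** *Any finitely many of the maps $\operatorname{ev}_\lambda$ are jointly surjective. Let $\rho$ be a finite-dimensional irreducible traceless representation of $\mathfrak h\otimes\bar K$ that vanishes on the deep elements of $\mathfrak h^p$ and $\mathfrak h^q$. Then $\rho$ is a finite tensor product $\bigotimes\rho_\lambda\circ\operatorname{ev}_\lambda$ with $\lambda\in\bar K$.*

*Proof.* The conditions defining $\mathfrak a$ at distinct points are independent, by the Chinese remainder theorem. The values of its elements at infinity are strictly triangular. At any other point except $p$, $q$ and the eigenvalues of $A$, the values fill $\mathfrak{sl}_N$.

At an eigenvalue $a$, every value annihilates $\sigma\ker(A-a)$. Conversely, let a traceless $\eta$ annihilate that space. Then $\eta\sigma=\theta(A-a)$ for some $N\times j$ matrix $\theta$. Choose a traceless $\eta'$ with $\eta'\sigma=-\theta$. Then

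$$
\big(\eta+(k-a)\eta'\big)\cdot\sigma=0,
$$

so $\eta$ occurs as a value. The values at $a$ thus form an extension of $\mathfrak{sl}(V_a)$ by an abelian ideal.

Modulo its deep elements, $\mathfrak h^c$ is an extension of $\mathfrak{sl}(V_c)$ by a solvable ideal. This proves the first assertion.

The image of $\rho$ is irreducible and traceless, hence semisimple. Its kernel contains a nonzero element $\sum\xi_i\otimes f_i$ of $\mathfrak{sl}_N\otimes I$, where the $\xi_i$ form a basis and $f_1\ne0$.

By Burnside's theorem, every linear operator on $\mathfrak{sl}_N$ is a sum of products of operators $\operatorname{ad}\xi$. Since $\mathfrak{sl}_N$ is perfect, all these products can be given one common length $s$. Bracketing $s$ times with $\mathfrak{sl}_N\otimes I$ shows that $\ker\rho$ contains $\mathfrak{sl}_N\otimes I'$, where $I'=I^sf_1$.

The elements of $\mathfrak a$ that vanish at all zeros of $I'$ form a nilpotent ideal modulo $\mathfrak{sl}_N\otimes I'$. So $\rho$ factors through finitely many $\operatorname{ev}_\lambda$. An irreducible representation of their direct sum is a tensor product. ∎

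**Every strongly irreducible pair has the form (3.4).** Let $V$ be such a pair. By Lemmas 4 and 5, $\bar K^d$ is a module over $\mathfrak h\otimes\bar K$.

The group $\Gamma$ permutes the isotypic components of the socle of this module. Strong irreducibility implies that $\bar K^d$ is a direct sum of copies of one irreducible representation $\rho$. By Lemma 7,

$$
\rho=\bigotimes\rho_\lambda\circ\operatorname{ev}_\lambda .
$$

The finite set of points where $\rho_\lambda$ is nontrivial is $\Gamma$-invariant. Its symmetric functions are shift-invariant elements of $K$. By Lemma 3(a), all these points lie in $\mathbb C$.

Form the pair $V'$ given by (3.4) with these $\rho_\lambda$. By Example 1, its invariant is $\rho$. The space $V''=\operatorname{Hom}_{\mathfrak h}(V',V)$ is stable under the shifts, so it is a Lax pair. Evaluation is a gauge equivalence $V'\otimes V''\to V$.

The pair $V''$ is strongly irreducible, since $V$ is. Uniqueness of lifts gives

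$$
\chi_V=\chi_{V'}\otimes1+1\otimes\chi_{V''}.
$$

By construction, $\chi_V=\chi_{V'}\otimes1$. Hence $\chi_{V''}=0$, and $V''$ has size one by Lemma 6. So $V$ is equivalent to $V'$.

**Every pair (3.4) is strongly irreducible.** Suppose that $W\subset\bar K^d$ has a finite orbit. Choose a finitely generated field $F\subset K$ such that every member of the orbit has a basis algebraic over $F$. Then $\Psi_\nu W$ has a basis algebraic over $S^\nu F$.

Extend the derivations to the algebraic closure of $\hat K$. For $X\in\mathfrak u^c_\pm$ and $\nu$ far in the corresponding half-plane, $\delta_X$ annihilates this basis. By (4.4), the span of $W$ is stable under all $\nabla_X$, and hence under all $D_X$. It is also stable under all $\delta_Z$.

Therefore $W$ is stable under $\chi(\mathfrak h)$. This algebra acts absolutely irreducibly, by Example 1 and Lemma 7. So $W$ is zero or the whole space.

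Finally, equivalent pairs have conjugate invariants $\chi$. Joint surjectivity of the $\operatorname{ev}_\lambda$ shows that $\chi$ determines every $\rho_\lambda$. ∎

## 5 Application to generalized Hietarinta systems

The systems of [16] involve a cubic dispersion polynomial. We replace each of the parameters $p,q,k,a,b$ by the value of that polynomial at minus the parameter. The quantity $\mathbb G(-p,-q)$ of [2] then becomes $p-q$. We assume that $p\ne q$ and that both differ from $a$ and $b$.

Each edge equation below also holds with the index $1$ replaced by $2$.

**System B-2.**

$$
xx_1-z_1-y=0,\qquad y_{12}+\alpha_1+z+\alpha_2(x_{12}-x)-xx_{12}+\frac{p-q}{x_2-x_1}=0.
$$

For $\alpha_1=\alpha_2=0$ this is (1.1), with the signs of $p$ and $q$ reversed.

**System A-2.**

$$
zx_1-y_1-x=0,\qquad y-xz_{12}+b_0x+\frac{(p-a)x_1-(q-a)x_2}{z_2-z_1}=0.
$$

**Systems of type C.** For a 2 by 2 matrix $A$, put $\beta(x,x')=[-x,\ 1]\,A\,[1,\ x']^{\rm T}$ and consider

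$$
zy_1+x_1-x=0,\qquad yz_{12}=\beta(x,x_{12})+z\,\frac{qy_2z_1-py_1z_2}{z_1-z_2}.
$$

The edge equations give $z(y_2z_1-y_1z_2)/(z_1-z_2)=x-x_{12}$. With this identity, C-3 and C-4 are the cases

$$
A=\begin{bmatrix}b&0\\0&a\end{bmatrix}
\quad\text{and}\quad
A=\begin{bmatrix}\tfrac12(a+b)&-1\\-\tfrac14(a-b)^2&\tfrac12(a+b)\end{bmatrix},
$$

respectively. Both matrices have eigenvalues $a,b$. The Schwarzian Boussinesq system is the case $A=0$, after reversing the signs of $x,p,q$.

In all cases take $N=3$ and

$$
L=\begin{bmatrix}1&0&0\\0&1&0\\u&v&1\end{bmatrix}
\begin{bmatrix}\ell_{11}&1&0\\\ell_{21}&\ell_{22}&1\\k-p&0&0\end{bmatrix}, \tag{5.1}
$$

with the data in Table 1.

**Table 1.** Lax matrices and markings.

| | B-2 | A-2 | Type C |
|---|---|---|---|
| $\ell_{11}$ | $-x_1$ | $x/x_1$ | $y/y_1$ |
| $\ell_{21}$ | $-y_1$ | $0$ | $0$ |
| $\ell_{22}$ | $0$ | $-z_1$ | $z_1/z$ |
| $u$ | $\alpha_2x-\alpha_1-z$ | $(p-a)x_1/x$ | $(p-A_{22}+A_{12}x)y_1/y$ |
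| $v$ | $x-\alpha_2$ | $b_0+y/x$ | $-(\beta(x,x_1)+pzy_1)/(yz_1)$ |
| $P(\kappa)$ | $\kappa^3+\alpha_2\kappa^2+\alpha_1\kappa$ | $\kappa^3-b_0\kappa^2$ | $\kappa^3$ |
| $A$ | empty | $[a]$ | as above |
| rows of $\sigma$ | empty | $1/x;\ 0;\ 0$ | $(-x/y,1/y);\ (z,0);\ (0,0)$ |
| $\gamma^{\rm T}$ | $(1-\frac x\kappa+\frac z{\kappa^2},\ \kappa-\frac y\kappa,\ \kappa^2)$ | $(1-\frac y{x\kappa},\ \kappa-z,\ \kappa^2)$ | $(1,\kappa,\kappa^2)$ |

We verify that these are marked systems. In each column, row reduction brings a generic marking uniquely to the displayed form. So $(x,y,z)$ are coordinates on a slice.

Multiplying out and using the edge equation gives $L*\mathbf x=\mathbf x_1$. For type C, for instance, the last row of $L\cdot\sigma$ is

$$
y^{-1}[-x,\ 1](A-p)+u\,[-x_1/y_1,\ 1/y_1]+v\,[z_1,\ 0]=0.
$$

The kernel of $L(p)$ is spanned by $[1,\ -\ell_{11},\ \ell_{11}\ell_{22}-\ell_{21}]^{\rm T}$. The two free components of $\mathbf x_1$ parametrize this kernel birationally. By (3.2), these are all the generic edges.

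The face equation is entry $(2,1)$ of $L_2M=M_1L$ for B-2, entry $(2,2)$ for A-2, and entry $(2,3)$ for type C. The face and edge equations determine $\mathbf x_{12}$. Hence each system coincides with (3.1), and the theorem applies.

## 6 Summary of results

For the systems of Section 5, let $\Sigma=\{\lambda:N_\lambda=2\}$. Say that a pair *lives on edges* if $\mathcal L=\mathcal L(\mathbf x,\mathbf x_1)$ and $\mathcal M=\mathcal M(\mathbf x,\mathbf x_2)$, as all pairs in [2] do.

**Corollary.** *Up to equivalence, the strongly irreducible pairs of sizes two to four are:*

- *size two: $V_c$, with $c\in\Sigma$;*
- *size three: $V_\lambda$ and its dual, with $N_\lambda=3$, and $\operatorname{Sym}^2V_c$, with $c\in\Sigma$;*
- *size four: $\operatorname{Sym}^3V_c$ and $V_c\otimes V_{c'}$, with distinct $c,c'\in\Sigma$.*

*These pairs are mutually inequivalent. A pair (3.4) is equivalent to one that lives on edges exactly when $\rho_p$ and $\rho_q$ are trivial.*

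*Proof.* The list follows from the theorem and the dimensions of the irreducible representations of $SL_2$ and $SL_3$. The pairs $V_\lambda$ with $\lambda\ne p,q$ live on edges by construction.

Conversely, suppose that $V$ lives on edges, and let $X\in\mathfrak u^p_\pm$ have no pole. Then $\delta_X$ annihilates $\mathbf x$ at all points $(\pm n,0)$ with $n\ge0$. So $B(X)=0$ by (4.4). These $X$ generate $\mathfrak{sl}_3(\mathbb C[[k-p]])$. Hence $\chi(\mathfrak h^p)=0$ and $\rho_p$ is trivial. The same argument applies to $q$. ∎

**Table 2.** Strongly irreducible Lax pairs of size greater than one.

| System | $\Sigma$ | Pairs of size 2 | Least size on edges |
|---|---|---|---|
| Lattice Boussinesq, B-2 | $p,q$ | 2 | 3 |
| Schwarzian, C-3 with $a=b$ | $p,q$ | 2 | 3 |
| A-2, C-4 with $a=b$ | $p,q,a$ | 3 | 2 |
| C-3 and C-4 with $a\ne b$ | $p,q,a,b$ | 4 | 2 |

There are only finitely many classes of sizes two and four, while the pairs $V_\lambda$ of size three are pairwise inequivalent. Thus three is the least size of a strongly irreducible family that meets infinitely many classes. This is the sense in which its spectral parameter is non-removable. For a marked system of order $N$, the theorem shows in the same way that this least size is $N$.

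**Example 2.** Let primes denote the entries of $M$ in the form (5.1). Then $V_p$ is

$$
\mathcal L=\begin{bmatrix}\ell_{11}&1\\\ell_{21}+u_{\bar1}&\ell_{22}+v_{\bar1}\end{bmatrix},\qquad
\mathcal M=\begin{bmatrix}\ell'_{11}&1\\\ell'_{21}+u_{\bar1}&\ell'_{22}+v_{\bar1}\end{bmatrix}.
$$

For A-2 and for C-3 with $a\ne b$, the pair $V_a$ results from deleting the first row and column of $L(a)$ and $M(a)$:

$$
\mathcal L=\begin{bmatrix}\ell_{22}&1\\u+v\ell_{22}&v\end{bmatrix},\qquad
\mathcal M=\begin{bmatrix}\ell'_{22}&1\\u'+v'\ell'_{22}&v'\end{bmatrix}.
$$

This pair uses the same stencil as the 3 by 3 matrices of [2].

**Example 3.** The corollary shows that 4 by 4 families with a non-removable parameter cannot be strongly irreducible. For the Schwarzian system in the notation of [2], where $x_1=x+zy_1$, two such families are

$$
L_{\rm A}=\frac1z\begin{bmatrix}z_1&0&0&-1\\0&z_1&0&-x_1\\-zy_1&0&z&0\\0&0&-\frac{kzz_1}y&\frac{pzy_1}y\end{bmatrix},\qquad
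L_{\rm B}=\frac1z\begin{bmatrix}z_1&0&0&-1\\0&z_1&0&-x_1\\-zy_1&0&z&0\\\frac{kxz_1}y&-\frac{kz_1}y&0&\frac{pzy_1}y\end{bmatrix}.
$$

Example 5 of [2] leaves their gauge equivalence open.

Write $\psi=[F,f,g,h]^{\rm T}$. For both pairs, $(f-xF-zg)/z$ is invariant under the shifts. The equations for $(F,g,h)$ close under $L_{\rm A}$, and those for $(F,f,h)$ close under $L_{\rm B}$. Each pair is therefore the direct sum of a 3 by 3 pair and a trivial one.

Matching the summands gives

$$
\mathcal G=\mathcal G^{-1}=\begin{bmatrix}1&0&0&0\\x&0&z&0\\-x/z&1/z&0&0\\0&0&0&1\end{bmatrix}.
$$

Multiplication with the edge equation confirms that $L_{\rm B}\mathcal G=\mathcal G_1L_{\rm A}$. The same holds for the partner matrices.

## 7 Conclusions

The least size of a strongly irreducible, non-scalar Lax pair for each of the edge-constrained Boussinesq systems is two. The size three found in [2] is the least size once a non-removable spectral parameter is required.

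Pairs of equal size need not be gauge equivalent, as $V_\lambda$ and its dual show. For strongly irreducible pairs, the representations $\rho_\lambda$ form a complete set of invariants up to scalar factors.

The classification concerns autonomous pairs with rational entries. It does not list the scalar pairs $(t,s)$, which are multiplicative conservation laws. Nor does it determine the extensions that occur in reducible pairs.
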